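\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,bm,hyperref}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\al}{\alpha}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CL}{\mathcal L}
\newcommand{\CD}{\mathcal D}
\newcommand{\rk}{\mathrm k}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bi}{\bm i}
\newcommand{\bj}{\bm j}
\newcommand{\bk}{\bm k}
\newcommand{\bz}{\bm z}
\newcommand{\bP}{\bm P}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemt}[thm]{Lemma}
\newtheorem{prpt}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfnt}[thm]{Definition}
\newtheorem{remt}[thm]{Remark}
\numberwithin{equation}{section}
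\allowdisplaybreaks

\title[Drinfeld type presentations by projection]{Drinfeld type presentations of loop algebras by projection onto the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg$ be a derived Kac-Moody algebra of finite or affine type with a diagram automorphism $\mu$. Using $\Gamma$-vertex algebras, Chen, Jing, Kong and Tan obtained a family of current presentations for the universal central extension of the $\mu$-twisted loop algebra of $\fg$, and for its two halves. We give an elementary proof of their theorem. The inverse of the presentation map is written down directly: it projects each iterated bracket of currents onto one generalized eigenspace of the ratios of the variables. The untwisted presentations needed for this are proved as well. For the two halves in type $A_1^{(1)}$ with $\mu=\id$, the original statement is false; we give a counterexample and determine the missing relations.
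\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{The main result}
Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix of finite or affine type, symmetrized by positive numbers $\epsilon_i$, so that $\epsilon_ia_{ij}=\epsilon_ja_{ji}$. Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be the associated derived Kac-Moody algebra, with Chevalley generators $\al_i^\vee,e_i^\pm$. Fix a permutation $\mu$ of $I$ that preserves $A$. Write $N$ for its order, and put $\xi=\mathrm e^{2\pi\sqrt{-1}/N}$ and $\Z_N=\Z/N\Z$.

The loop algebra $\CL(\fg)=\C[t_1^{\pm1}]\ot\fg$ has a universal central extension $\wh\fg=\wh\fn_-\oplus\wh\fh\oplus\wh\fn_+$, recalled in \S\,2.2. It is generated by $e^\pm_{i,m}=t_1^m\ot e_i^\pm$, $\al^\vee_{i,m}=t_1^m\ot\al_i^\vee$ and a central element $\rk$, and it has an automorphism
\begin{equation}\label{muhat}
\wh\mu:\quad e^\pm_{i,m}\mapsto\xi^{-m}e^\pm_{\mu(i),m},\quad
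\al^\vee_{i,m}\mapsto\xi^{-m}\al^\vee_{\mu(i),m},\quad \rk\mapsto\rk.
\end{equation}
For $\fm=\fg,\fn_+,\fn_-$, let $\wh\fm[\mu]$ be the algebra of fixed points of $\wh\mu$ in $\wh\fm$. It is the image of $\wh\fm$ under $\tr=\sum_{k\in\Z_N}\wh\mu^{\,k}$.

The current attached to elements $y_{i,m}$, $m\in\Z$, is $y_i(z)=\sum_m y_{i,m}z^{-m}$. (Using $z^{-m-1}$ instead changes none of the relations below.) Set
\[
f_{ij}(z,w)=\begin{cases}
\prod_{k\in\Z_N,\ a_{i\mu^k(j)}\ne0}(z-\xi^kw),&A\text{ not of type }A_1^{(1)},\\[2pt]
(z-w)\prod_{k\in\Z_N,\ a_{i\mu^k(j)}<0}(z-\xi^kw)^2,&A\text{ of type }A_1^{(1)}.
\end{cases}
\]
For each pair $(i,j)$ with $a_{ij}<0$, choose polynomials $P_{ij,\sigma}(z_1,\dots,z_{1-a_{ij}},w)$, $\sigma\in S_{1-a_{ij}}$, homogeneous of a common degree. Denote the whole family by $\bP$.

\begin{dfnt}[{\cite[Definition 1.2]{CJKT}}]\label{def}
The Lie algebra $\CD_{\bP}(\fg,\mu)$ has generators $h_{i,m},x^\pm_{i,m}$ ($i\in I$, $m\in\Z$) and a central generator $c$, with relations
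\begin{align*}
&(H)&&h_{\mu(i),m}=\xi^mh_{i,m},\quad
[h_{i,m},h_{j,n}]=\sum_{k\in\Z_N}\frac{mN}{\epsilon_j}a_{i\mu^k(j)}\xi^{km}\delta_{m+n,0}\,c,\\
&(HX\pm)&&[h_{i,m},x^\pm_{j,n}]=\pm\sum_{k\in\Z_N}a_{i\mu^k(j)}\xi^{km}x^\pm_{j,m+n},\\
&(XX)&&[x^+_{i,m},x^-_{j,n}]=\sum_{k\in\Z_N}\delta_{i,\mu^k(j)}\xi^{km}\Big(h_{j,m+n}+\frac{mN}{\epsilon_j}\delta_{m+n,0}\,c\Big),\\
&(X\pm)&&x^\pm_{\mu(i),m}=\xi^mx^\pm_{i,m},\quad f_{ij}(z,w)[x_i^\pm(z),x_j^\pm(w)]=0,\\
&(AS\pm)&&(z_1^N-z_2^N)[x_i^\pm(z_1),[x_i^\pm(z_2),x_j^\pm(w)]]=0\quad(\text{type }A_1^{(1)},\ i\ne j),\\
&(DS\pm)_{\bP}&&\sum_{\sigma}P_{ij,\sigma}\cdot[x_i^\pm(z_{\sigma(1)}),\dots,[x_i^\pm(z_{\sigma(1-a_{ij})}),x_j^\pm(w)]]=0\quad(a_{ij}<0).
\end{align*}
The Lie algebra $\CD_{\bP}(\fn_\pm,\mu)$ has generators $x^\pm_{i,m}$ and relations $(X\pm)$, $(AS\pm)$, $(DS\pm)_{\bP}$, for one choice of sign.
\end{dfnt}

Two conditions are imposed on $\bP$:
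\begin{itemize}
\item[$(\bP1)$] the currents $\tr e_i^\pm(z)$ of $\wh\fg[\mu]$ satisfy $(DS\pm)_{\bP}$;
\item[$(\bP2)$] $\sum_\sigma P_{ij,\sigma}(w,\dots,w,w)\ne0$ whenever $a_{ij}<0$.
\end{itemize}
Under $(\bP1)$, the assignment
\begin{equation}\label{theta}
x^\pm_{i,m}\mapsto\tr e^\pm_{i,m},\qquad h_{i,m}\mapsto\tr\al^\vee_{i,m},\qquad c\mapsto\rk
\end{equation}
defines homomorphisms $\theta_\fm:\CD_{\bP}(\fm,\mu)\to\wh\fm[\mu]$ (Lemma \ref{lem:theta}). We call the pair $(A,\mu)$ \emph{exceptional} if $A$ has type $A_1^{(1)}$ and $\mu=\id$.

\begin{thm}\label{main}
Let $\bP$ satisfy $(\bP1)$ and $(\bP2)$.
\begin{enumerate}
\item[(a)] The map $\theta_\fg$ is an isomorphism.
\item[(b)] If $(A,\mu)$ is not exceptional, then $\theta_{\fn_+}$ and $\theta_{\fn_-}$ are isomorphisms.
\item[(c)] If $(A,\mu)$ is exceptional, then $\theta_{\fn_\pm}$ is surjective but not injective. Its kernel is the ideal generated by the coefficients of
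\begin{equation}\label{missing}
(z-w)^2[x_i^\pm(z),x_j^\pm(w)],\qquad (z_1-w)[x_i^\pm(z_1),[x_i^\pm(z_2),x_j^\pm(w)]],
\end{equation}
where $i\ne j$.
\end{enumerate}
\end{thm}

The main theorem of Chen, Jing, Kong and Tan \cite[Theorem 1.4]{CJKT} asserts that all three maps $\theta_\fm$ are always isomorphisms. Parts (a) and (b) prove every instance of this assertion that is true, and part (c) corrects the remaining one. The statement on restricted modules \cite[Theorem 1.5]{CJKT} follows immediately whenever $\theta_\fm$ is an isomorphism. All references to \cite{CJKT} are to its arXiv version.

\subsection{Motivation and earlier work}
Presentations of this kind arise as classical limits of quantum affinizations, and Theorem \ref{main} identifies those limits; see \cite{CJKT,CJKT-q}. In finite type they go back to Garland \cite{Gar} and Drinfeld \cite{Dr}, and the twisted case was proved by Damiani \cite{Da}. For untwisted affine $A$ and $\mu=\id$, the presentation of $\wh\fg$ is due to Moody, Rao and Yokonuma \cite{MRY}, and that of $\wh\fn_\pm$, outside type $A_1^{(1)}$, to Enriquez \cite{En}. A presentation of $\wh\fg[\mu]$ with folded Serre relations, for non-transitive $\mu$, is given in \cite{CJKT-uce}. The toroidal algebra of type $A_1^{(1)}$ is treated separately in \cite{CJKT-A1}, and we claim no priority for the relations \eqref{missing} themselves. On the quantum side, Negu\c t and Wang \cite{NW} compare twisted and untwisted $q$-characters by folding shuffle algebras.

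The only earlier proof we know for general $A$, $\mu$ and $\bP$ is that of \cite{CJKT}. It attaches a $\Gamma$-vertex algebra to each restricted module by Li's theory \cite{Li1,Li2}, builds a second one from a $\Gamma$-conformal Lie algebra, constructs a homomorphism between the two, and returns to Lie algebras through quasi-modules. Its untwisted input rests on computations with normally ordered products.

\subsection{The structure of the proof}
An iterated bracket $T(z_1,\dots,z_n)$ of the currents $x_i^\pm$ is killed by powers of the polynomials $z_s^N-z_{s'}^N$. It therefore splits into joint generalized eigenvectors for multiplication by the ratios $z_s/z_{s'}$. Let $T^\circ$ be the component on which all the eigenvalues equal $1$. Condition $(\bP2)$ says that $\sum_\sigma P_{ij,\sigma}$ can be cancelled on this component, so the series $T^\circ$ obey the \emph{untwisted} relations. Hence there is a linear map $\Phi:\wh\fn_\pm\to\CD_{\bP}(\fn_\pm,\mu)$ with
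\[
\Phi[e^\pm_{i_1}(z_1),\dots,[e^\pm_{i_{n-1}}(z_{n-1}),e^\pm_{i_n}(z_n)]]
=[x^\pm_{i_1}(z_1),\dots,[x^\pm_{i_{n-1}}(z_{n-1}),x^\pm_{i_n}(z_n)]]^\circ .
\]
Summing over the eigenspaces gives $\Phi\theta=N\cdot\id$ and $\theta\Phi=\tr$, so $\theta$ is bijective. The map $\Phi$ need not respect brackets, which is why no algebraic structure on fields has to be built. Nor is any classification of diagram automorphisms needed.

Several ingredients have earlier sources. The splitting of a distribution according to the roots of unity at which it is supported comes from Golenishcheva-Kutuzova and Kac \cite{GK} and Li \cite{Li1}. Lemma \ref{lem:local} is a form of Dong's lemma. The principle that a polynomial not vanishing on the diagonal may be discarded is the idea behind \cite[\S\,5.2]{CJKT}, and the symmetry argument for $[x_i(z),x_i(w)]$ appears in \cite[\S\,6.3]{CJKT}. For the untwisted presentation of $\wh\fg$ we give the argument of \cite{MRY}. For $\wh\fn_\pm$ we follow the usual plan for Serre's theorem, as \cite{CJKT} does, but an inspection of low weights replaces the commutator computations. The new step is the map $\Phi$.

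The proof quotes only textbook facts on Kac-Moody algebras and free Lie algebras, together with the standard model of $\wh\fg$, which serves as its definition in \cite{CJKT}. These Kac-Moody facts and the model are recalled in \S\,2. In \S\,3 we state the untwisted presentations and construct $\theta_\fm$. The linear algebra of local series occupies \S\,4. In \S\,5 we prove Theorem \ref{main}, and then the untwisted presentations. The ground field is $\C$ throughout.

\section{Preliminaries}

\subsection{Kac-Moody algebras}
The facts in this subsection can be found in \cite[Chapters 3--6]{Kac}. Let $Q=\bigoplus_i\Z\al_i$ be the root lattice and $Q_+$ its positive cone. Let $\delta$ be the smallest positive imaginary root in affine type, and put $\delta=0$ in finite type. The form $(\al_i,\al_j)=\epsilon_ia_{ij}$ is positive semidefinite, and its isotropic vectors in $Q$ are exactly the elements of $\Z\delta$. Consequently
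\begin{equation}\label{delta}
\begin{aligned}
\beta\in\Z\delta\ &\Longrightarrow\ \beta(\al_i^\vee)=0\text{ for all }i,\\
\beta\in Q_+\setminus\Z\delta\ &\Longrightarrow\ \beta(\al_i^\vee)>0\text{ for some }i.
\end{aligned}
\end{equation}
For $i\ne j$, we have $(\ad e_i^\pm)^ne_j^\pm\ne0$ if and only if $n\le-a_{ij}$. The equalities $a_{ij}=a_{ji}=-2$ occur only in type $A_1^{(1)}$, where $I=\{0,1\}$ and $\delta=\al_0+\al_1$. We put $\kappa=2$ in this type and $\kappa=1$ in all others.

The invariant form on $\fg$ satisfies $\langle\al_i^\vee,\al_j^\vee\rangle=a_{ij}/\epsilon_j$ and $\langle e_i^+,e_j^-\rangle=\delta_{ij}/\epsilon_j$. The $\epsilon_i$ are unique up to a common positive factor, so $\epsilon_{\mu(i)}=\epsilon_i$.

\subsection{The universal central extension}
In finite type, $\wh\fg=\CL(\fg)\oplus\C\rk$ is the untwisted affine algebra.

In affine type $X^{(r)}$, realize $\fg$ modulo its center as a loop algebra $\bigoplus_pt_2^p\ot\dot\fg_{[p]}$ of a simple Lie algebra $\dot\fg$, with $t_2$ of weight $\delta$ \cite[Chapters 7, 8]{Kac}. Scale the $\epsilon_i$ so that the form on $\fg$ is induced by the normalized form on $\dot\fg$. Then $\wh\fg$ is the direct sum of $\CL(\fg)$ and a central subspace with basis $\rk$, $\rk_{a,b}$ ($a\in\Z$, $0\ne b\in r\Z$). Elements $t_1^m\ot x$ with $x$ central in $\fg$ are central. For $x=t_2^p\ot\dot x$ and $y=t_2^q\ot\dot y$,
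\begin{equation}\label{bracket}
\begin{split}
[t_1^m\ot x,t_1^n\ot y]={}&t_1^{m+n}\ot[x,y]+m\delta_{m+n,0}\langle x,y\rangle\rk\\
&+(mq-np)\langle\dot x,\dot y\rangle\rk_{m+n,p+q},
\end{split}
\end{equation}
where $\rk_{a,b}=0$ for all other values of $b$. In finite type the same formula holds without its last term. In both types, the projection $\psi:\wh\fg\to\CL(\fg)$ is a universal central extension \cite{Gar,MRY,Sun}.

The algebra $\wh\fg$ is $Q$-graded, with $\rk$ of weight $0$ and $\rk_{a,b}$ of weight $b\delta$. The sums of its positive and negative weight spaces are $\wh\fn_+$ and $\wh\fn_-$. Its zero weight space $\wh\fh$ has the basis $\al^\vee_{i,m}$, $\rk$. We use three consequences of \eqref{bracket}.
\begin{itemize}
\item[(G1)] The map $\psi$ is injective on every weight space of weight outside $\Z\delta$.
\item[(G2)] The elements $\al^\vee_{i,m},e^\pm_{i,m},\rk$ satisfy $(H)$, $(HX\pm)$, $(XX)$ for $\mu=\id$.
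\item[(G3)] If $\kappa=2$, then $[e^\pm_{1,m},e^\pm_{0,n}]=t_1^{m+n}\ot[e_1^\pm,e_0^\pm]\pm m\,\rk_{m+n,\pm1}$.
\end{itemize}

\section{The Lie algebra $\wh\fg[\mu]$ and its relations}

Given currents $y_i(z)$ in a Lie algebra, a tuple $\bi=(i_1,\dots,i_n)\in I^n$ and variables $\bz=(z_1,\dots,z_n)$, write
\[
y_{\bi}(\bz)=[y_{i_1}(z_1),\dots,[y_{i_{n-1}}(z_{n-1}),y_{i_n}(z_n)]].
\]
The coefficients of these series span the subalgebra generated by the $y_{i,m}$. When only one sign is involved, we drop it from $e_i^\pm$ and $x_i^\pm$.

\subsection{The untwisted relations}
Consider the relations
\begin{align*}
&(U1)&&[y_i(z),y_i(w)]=0,\qquad[y_i(z_1),\dots,[y_i(z_{1-a_{ij}}),y_j(w)]]=0\quad(i\ne j),\\
&(U2)&&(z-w)^\kappa[y_i(z),y_j(w)]=0\quad(a_{ij}<0),\\
&(U3)&&(z_1-w)[y_i(z_1),[y_i(z_2),y_j(w)]]=0\quad(\kappa=2,\ i\ne j).
\end{align*}

\begin{lemt}\label{lem:U}
For either sign, the currents $e_i(z)$ satisfy $(U1)$--$(U3)$. If $\kappa=2$, then every triple bracket $e_{\bi}(z_1,z_2,z_3)$ is killed by all differences $z_s-z_{s'}$.
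\end{lemt}

\begin{proof}
By (G1), a bracket $e_{\bi}(\bz)$ of weight outside $\Z\delta$ can be computed in $\CL(\fg)$. It is then killed by all $z_s-z_{s'}$, and it vanishes if the corresponding bracket in $\fg$ does. By \eqref{delta}, this applies to the brackets in $(U1)$, and to those in $(U2)$ when $\kappa=1$. When $\kappa=2$ it applies to all triple brackets, because $\delta$ has height $2$. Finally, $(U2)$ for $\kappa=2$ follows from (G3).
\end{proof}

The next proposition does not involve $\mu$. It is proved in \S\,\ref{sec:untw}, using only \S\,2 and Lemma \ref{lem:U}.

\begin{prpt}\label{untw}
\begin{enumerate}
\item[(a)] The algebra $\wh\fg$ is presented by the generators $\al^\vee_{i,m}$, $e^\pm_{i,m}$ and the central generator $\rk$, with the relations in {\rm(G2)} and the relations $(U1)$ for both signs.
\item[(b)] The algebra $\wh\fn_\pm$ is presented by the generators $e^\pm_{i,m}$, with the relations $(U1)$--$(U3)$.
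\end{enumerate}
\end{prpt}

\subsection{The homomorphisms $\theta_\fm$}
The relations in Proposition \ref{untw}(a) are preserved by \eqref{muhat}. So $\wh\mu$ is indeed an automorphism, and $\wh\mu^N=1$. In terms of currents, $\wh\mu$ and the first relation of $(X\pm)$ read
\begin{equation}\label{equiv}
\wh\mu^{\,k}e_i(z)=e_{\mu^k(i)}(\xi^kz),\qquad x_{\mu^k(i)}(\xi^kz)=x_i(z).
\end{equation}

\begin{lemt}\label{lem:theta}
Under $(\bP1)$, the assignment \eqref{theta} defines a Lie algebra homomorphism $\theta_\fm:\CD_{\bP}(\fm,\mu)\to\wh\fm[\mu]$ for $\fm=\fg,\fn_+,\fn_-$.
\end{lemt}

\begin{proof}
The linear relations in $(H)$ and $(X\pm)$ follow from $\tr\circ\wh\mu=\tr$. The bracket relations in $(H)$, $(HX\pm)$ and $(XX)$ follow from (G2) and the identity $[\tr u,\tr v]=\sum_k\tr[\wh\mu^{-k}u,v]$. Next,
\[
[\tr e_i(z),\tr e_j(w)]=\sum_{l,k\in\Z_N}[e_{\mu^l(i)}(\xi^lz),e_{\mu^{l+k}(j)}(\xi^{l+k}w)].
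\]
By Lemma \ref{lem:U}, a summand vanishes unless $a_{i\mu^k(j)}<0$, and in that case it is killed by the factor $(z-\xi^kw)^\kappa$ of $f_{ij}$. This gives $(X\pm)$. The same expansion for triple brackets, with the last assertion of Lemma \ref{lem:U}, gives $(AS\pm)$. The relation $(DS\pm)_{\bP}$ is $(\bP1)$.
\end{proof}

\section{Basics on local series}

Let $V$ be a vector space. Call $T\in V[[z_1^{\pm1},\dots,z_n^{\pm1}]]$ \emph{$N$-local} if it is killed by a power of each $z_s^N-z_{s'}^N$. For $\bk=(k_1,\dots,k_n)\in\Z_N^n$, let $M_{\bk}$ be the space of series killed by a power of each $\xi^{k_s}z_s-\xi^{k_{s'}}z_{s'}$. This space depends only on the class of $\bk$ modulo the constant tuples.

The ratios $z_s/z_{s'}$ are commuting operators. Applied to an $N$-local series they generate a finite-dimensional space, on which their eigenvalues are $N$-th roots of unity. The $M_{\bk}$ are their joint generalized eigenspaces, so
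\begin{equation}\label{dec}
\{N\text{-local series}\}=\bigoplus_{\bk\in\Z_N^n/\Z_N}M_{\bk}.
\end{equation}
Write $T^\circ$ for the component of $T$ in $M_{\bm0}$. The projection $T\mapsto T^\circ$ commutes with permutations of the variables, with multiplication by polynomials, and with linear maps applied to the coefficients. The substitution $\bz\mapsto\xi^{\bk}\bz=(\xi^{k_1}z_1,\dots,\xi^{k_n}z_n)$ carries $M_{\bm l}$ onto $M_{\bm l+\bk}$. Therefore
\begin{equation}\label{shift}
T^\circ(\xi^{\bk}\bz)\ \text{ is the }M_{\bk}\text{-component of }\ T(\xi^{\bk}\bz).
\end{equation}

Call a homogeneous polynomial $g$ \emph{admissible} if $g(1,\dots,1)\ne0$. Write $T\sim0$ if $T$ is killed by an admissible polynomial. If $T\sim0$ takes values in a Lie algebra, then clearly $[T,T']\sim0$ for every series $T'$ in other variables.

\begin{lemt}\label{lem:cancel}
Multiplication by an admissible polynomial is injective on $M_{\bm0}$. For an $N$-local series $T$, we have $T\sim0$ if and only if $T^\circ=0$.
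\end{lemt}

\begin{proof}
If $g$ has degree $d$, then $z_n^{-d}g$ is a polynomial in the ratios $z_s/z_n$. It acts on $M_{\bm0}$ as the scalar $g(1,\dots,1)$ plus a locally nilpotent operator. This proves the first assertion, and shows that $T\sim0$ implies $T^\circ=0$. Conversely, the polynomial $\prod_{s<n}(z_s^N-z_n^N)/(z_s-z_n)$ is admissible, and a high power of it kills every component of $T$ other than $T^\circ$.
\end{proof}

\begin{lemt}\label{lem:local}
If the series $[y_i(z),y_j(w)]$ are all $N$-local, then so is every $y_{\bi}(\bz)$.
\end{lemt}

\begin{proof}
We use induction on $n\ge2$. Let $R$ be the quotient of $\C[z_1,\dots,z_n]$ by the annihilator of $y_{\bi}(\bz)$. By the induction hypothesis for the inner bracket, $z_s^N-z_n^N$ is nilpotent in $R$ for $s\ge2$. Since $\ad y_{i_1}(z_1)$ is a derivation, $y_{\bi}(\bz)$ is a sum of terms, each containing one of the brackets $[y_{i_1}(z_1),y_{i_s}(z_s)]$ with $s\ge2$. Hence $\prod_{s\ge2}(z_1^N-z_s^N)$ is nilpotent in $R$. Modulo nilpotent elements this product equals $(z_1^N-z_n^N)^{n-1}$, so $z_1^N-z_n^N$ is nilpotent too.
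\end{proof}

Each $f_{ij}$ divides $(z^N-w^N)^3$, so all the series $x_{\bi}(\bz)$ in $\CD_{\bP}(\fm,\mu)$ are $N$-local. By Lemma \ref{lem:U} and the case $N=1$ of Lemma \ref{lem:local}, all the series $e_{\bi}(\bz)$ in $\wh\fg$ lie in $M_{\bm0}$.

\section{Proof of Theorem \ref{main}}

From now on $\bP$ satisfies $(\bP1)$ and $(\bP2)$.

\subsection{The relations on the diagonal}

\begin{lemt}\label{lem:near}
In $\CD_{\bP}(\fm,\mu)$, the currents $x_i(z)$ of a given sign satisfy $(U1)$ with ``$=0$'' replaced by ``$\sim0$''. If $(A,\mu)$ is not exceptional, the same holds for $(U2)$ and $(U3)$.
\end{lemt}

\begin{proof}
Let $T=[x_i(z),x_i(w)]$. Since $f_{ii}$ is $z-w$ times an admissible polynomial, Lemma \ref{lem:cancel} gives $(z-w)T^\circ=0$. So the coefficient of $z^{-m}w^{-n}$ in $T^\circ$ depends only on $m+n$, and $T^\circ$ is symmetric in $z,w$. It is also antisymmetric, because $T$ is. Thus $T^\circ=0$, that is, $T\sim0$.

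If $a_{ij}=0$, then $f_{ij}$ is admissible, so $[x_i(z),x_j(w)]\sim0$. If $a_{ij}<0$, put $n=1-a_{ij}$ and
\[
S=[x_i(z_1),\dots,[x_i(z_n),x_j(w)]].
\]
By the Jacobi identity, exchanging $z_s$ and $z_{s+1}$ changes $S$ by a bracket containing $[x_i(z_s),x_i(z_{s+1})]$, and such a bracket is $\sim0$. Hence $S^\circ$ is symmetric in $z_1,\dots,z_n$. Projecting $(DS\pm)_{\bP}$ to $M_{\bm0}$ now gives
\[
\Big(\sum_\sigma P_{ij,\sigma}\Big)S^\circ=0.
\]
The polynomial in parentheses is admissible by $(\bP2)$. So $S^\circ=0$ and $S\sim0$. This settles $(U1)$.

If $\kappa=1$ and $a_{ij}<0$, then $f_{ij}$ is $z-w$ times an admissible polynomial, which gives $(U2)$. There remains the case $\kappa=2$, $N=2$. Here $x_j(w)=x_i(-w)$ for $j\ne i$, so $[x_i(z),x_j(w)]$ is killed by $f_{ii}(z,-w)=(z+w)(z-w)^2$. This gives $(U2)$. Also
\[
[x_i(z_1),[x_i(z_2),x_j(w)]]=-[x_i(z_1),[x_i(-w),x_j(-z_2)]],
\]
and by $(AS\pm)$ the right side is killed by $z_1^2-w^2=(z_1+w)(z_1-w)$. This gives $(U3)$.
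\end{proof}

\subsection{The inverse map}
In this subsection $(A,\mu)$ is not exceptional. Fix a sign, and abbreviate $\wh\fn=\wh\fn_\pm$, $\CD=\CD_{\bP}(\fn_\pm,\mu)$ and $\theta=\theta_{\fn_\pm}$.

\begin{prpt}\label{Phi}
There is a linear map $\Phi:\wh\fn\to\CD$ with $\Phi(e_{\bi}(\bz))=x_{\bi}(\bz)^\circ$ for all $\bi$. It satisfies
\begin{equation}\label{inverse}
\Phi\circ\theta=N\cdot\id,\qquad\theta\circ\Phi=\tr.
\end{equation}
\end{prpt}

\begin{proof}
Let $F$ be the free Lie algebra on symbols $X_{i,m}$, viewed inside the free associative algebra. The nonempty words are linearly independent, so we may define a linear map from their span to $\CD$ by
\[
\phi\big(X_{i_1}(z_1)\cdots X_{i_n}(z_n)\big)=\tfrac1n\,x_{\bi}(\bz)^\circ .
\]
The Dynkin-Specht-Wever theorem \cite[Theorem 1.4]{Re} says that replacing each word $u_1\cdots u_n$ by $[u_1,\dots,[u_{n-1},u_n]]$ multiplies a Lie polynomial of degree $n$ by $n$. Expand $X_{\bi}(\bz)$ into words and apply $\phi$. Since the projection to $M_{\bm0}$ commutes with permutations of the variables, we obtain
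\[
\phi(X_{\bi}(\bz))=x_{\bi}(\bz)^\circ .
\]

By Proposition \ref{untw}(b), $\wh\fn=F/J$, where $J$ is the ideal generated by $(U1)$--$(U3)$. Each of these relations has the form $gX_{\bj}=0$ with $g$ a polynomial. So $J$ is spanned by the coefficients of the series $gX_{\bi}$ obtained by bracketing some $gX_{\bj}$ on the left with currents in new variables. Lemma \ref{lem:near} gives $gx_{\bj}\sim0$, hence $gx_{\bi}\sim0$. Therefore $\phi(gX_{\bi})=(gx_{\bi})^\circ=0$, and $\phi|_F$ descends to the required map $\Phi$.

For $\bk\in\Z_N^n$, put $\mu^{\bk}\bi=(\mu^{k_1}(i_1),\dots,\mu^{k_n}(i_n))$. By \eqref{theta} and \eqref{equiv},
\begin{equation}\label{expand}
\theta(x_{\bi}(\bz))=\sum_{\bk\in\Z_N^n}e_{\mu^{\bk}\bi}(\xi^{\bk}\bz),
\qquad
x_{\mu^{\bk}\bi}(\xi^{\bk}\bz)=x_{\bi}(\bz).
\end{equation}
The map $\Phi$ sends the $\bk$-th summand to $(x_{\mu^{\bk}\bi})^\circ(\xi^{\bk}\bz)$. By \eqref{shift} and the second identity in \eqref{expand}, this is the $M_{\bk}$-component of $x_{\bi}(\bz)$. Each summand of \eqref{dec} occurs for exactly $N$ tuples $\bk$, so $\Phi\theta(x_{\bi}(\bz))=Nx_{\bi}(\bz)$.

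The $\bk$-th summand in \eqref{expand} lies in $M_{\bk}$. Hence only the constant tuples survive the projection to $M_{\bm0}$, and
\[
\theta\Phi(e_{\bi}(\bz))=\theta(x_{\bi}(\bz))^\circ
=\sum_{k\in\Z_N}\wh\mu^{\,k}e_{\bi}(\bz)=\tr e_{\bi}(\bz).\qedhere
\]
\end{proof}

The first identity in \eqref{inverse} shows that $\theta$ is injective, and the second that its image is $\wh\fn[\mu]$. This proves Theorem \ref{main}(b).

For part (a), let $\CD^\pm$ be the subalgebra of $\CD_{\bP}(\fg,\mu)$ generated by the $x^\pm_{i,m}$, and let $\CD^0$ be the span of $c$ and the $h_{i,m}$. By $(H)$, $(HX\pm)$, $(XX)$ and the Jacobi identity, the sum of these three spaces is stable under bracketing with every generator. Hence
\begin{equation}\label{tri}
\CD_{\bP}(\fg,\mu)=\CD^-+\CD^0+\CD^+ .
\end{equation}
As $\CD^\pm$ is a quotient of $\CD_{\bP}(\fn_\pm,\mu)$, part (b) shows that $\theta_\fg$ maps it bijectively onto $\wh\fn_\pm[\mu]$. The linear map $\wh\fh\to\CD^0$ given on the basis by $\al^\vee_{i,m}\mapsto h_{i,m}$ and $\rk\mapsto Nc$ also satisfies \eqref{inverse}. So $\theta_\fg$ maps $\CD^0$ bijectively onto the fixed points in $\wh\fh$. This proves Theorem \ref{main}(a) when $(A,\mu)$ is not exceptional.

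\subsection{The exceptional case}
Now let $A$ have type $A_1^{(1)}$ and $\mu=\id$. Since $N=1$, we have $x_{\bi}^\circ=x_{\bi}$, so by Lemmas \ref{lem:cancel} and \ref{lem:near} the relations $(U1)$ hold exactly in $\CD_{\bP}(\fm,\id)$. Proposition \ref{untw}(a) therefore supplies a homomorphism inverse to $\theta_\fg$. This completes the proof of part (a).

The series \eqref{missing} are the left sides of $(U2)$ and $(U3)$. By Lemma \ref{lem:U}, $\theta_{\fn_\pm}$ factors through the quotient by their coefficients. By Proposition \ref{untw}(b), the induced map on that quotient has an inverse.

It remains to see that the kernel is nonzero. Let $B=\C[\varepsilon]/(\varepsilon^2)$, and send
\[
x_{0,m}\mapsto(1+\varepsilon)^m\ot e_0=(1+m\varepsilon)\ot e_0,\qquad x_{1,m}\mapsto1\ot e_1
\]
into $B\ot\fn_\pm$. The images satisfy $(U1)$, because the Serre relations hold in $\fn_\pm$. They satisfy $(U2)$, because $1+m\varepsilon$ is an affine function of $m$. Hence they satisfy $(X\pm)$ and $(DS\pm)_{\bP}$. They also satisfy $(AS\pm)$, since the image of $[x_{i,m_1},[x_{i,m_2},x_{j,n}]]$ depends only on $m_1+m_2$ and $n$. We thus have a homomorphism $\CD_{\bP}(\fn_\pm,\id)\to B\ot\fn_\pm$, under which
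\[
[x_{0,1},[x_{0,0},x_{1,0}]]-[x_{0,0},[x_{0,0},x_{1,1}]]\ \longmapsto\ \varepsilon\ot[e_0,[e_0,e_1]]\ne0 .
\]
The element on the left is a coefficient of $(U3)$, so it lies in the kernel of $\theta_{\fn_\pm}$. This proves part (c). \qed

\begin{remt}
The example satisfies $(U2)$, so replacing $f_{01}=(z-w)^3$ by $(z-w)^2$ would not repair the original statement. In \cite[\S\,6.3]{CJKT}, the relation $(AS\pm)$ is used to conclude that two first-order coefficients of a triple bracket vanish. It only forces them to be equal.
\end{remt}

\begin{remt}
That the $P_{ij,\sigma}$ have a common degree for fixed $(i,j)$ is implicit in \cite{CJKT}, where $\CD_{\bP}(\fm,\mu)$ is taken to be $\Z$-graded. The condition cannot be dropped. In type $A_2$ with $\mu=\id$, take $P_{ij,1}=1$ and $P_{ij,(12)}=-w$. Then $x_{i,m}\mapsto u_i$ maps $\CD_{\bP}(\fn_+,\id)$ onto the free Lie algebra on $u_1,u_2$, whereas $\wh\fn_+$ is nilpotent.
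\end{remt}

\subsection{Proof of Proposition \ref{untw}}\label{sec:untw}
Let $\wt\fg$ be the $Q$-graded Lie algebra with generators $H_{i,m},X^\pm_{i,m}$, a central generator $C$, and the relations $(H)$, $(HX\pm)$, $(XX)$ for $\mu=\id$. By (G2) there is a graded homomorphism $\pi:\wt\fg\to\wh\fg$. Let $F^\pm$ be the subalgebra generated by the $X^\pm_{i,m}$. As in \eqref{tri}, $\wt\fg$ is the sum of $F^-$, $F^+$ and the span of the $H_{i,m}$ and $C$. In particular, its weights lie in $Q_+\cup(-Q_+)$.

\begin{proof}[Proof of part {\rm(a)}]
Let $\fa$ be the quotient of $\wt\fg$ by $(U1)$ for both signs. By $(XX)$ it is generated by the $X^\pm_{i,m}$, and by $(HX\pm)$ it is then perfect. By Lemma \ref{lem:U}, $\pi$ descends to $\fa$. Let $K$ be the kernel of the surjection $\psi\pi:\fa\to\CL(\fg)$.

No nonzero multiple of a simple root is a weight of $K$. Indeed, $\fa_{\pm\al_i}$ is spanned by the $X^\pm_{i,m}$, whose images are independent, and $\fa_{n\al_i}=0$ for $|n|\ge2$ by $(U1)$.

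The derivations $\ad X^\pm_{i,0}$ are locally nilpotent on $\fa$. It suffices to check this on generators: for those of the same sign it is $(U1)$, and $(\ad X^\pm_{i,0})^3X^\mp_{j,m}=0$. Applying the representation theory of $\mathfrak{sl}_2$ to $\bigoplus_nK_{\beta+n\al_i}$, we see that the set of weights of $K$ is stable under each reflection $r_i\beta=\beta-\beta(\al_i^\vee)\al_i$.

Suppose that $K$ has a weight in $Q_+\setminus\Z\delta$, and choose one, $\beta$, of least height. By \eqref{delta}, $\beta(\al_i^\vee)>0$ for some $i$. Then $r_i\beta$ is a weight of $K$ of smaller height, and it lies outside $\Z\delta$. It is still in $Q_+$, because $\beta$ is not a multiple of $\al_i$. This is a contradiction. Negative weights are treated in the same way, so all weights of $K$ lie in $\Z\delta$. Since $\al_i\notin\Z\delta$, it follows that $[X^\pm_{i,m},K]=0$. Thus $K$ is central.

The universal property of $\wh\fg$ now gives a homomorphism $\pi':\wh\fg\to\fa$ over $\CL(\fg)$. An endomorphism of a perfect central extension that lies over the identity is the identity. Hence $\pi'$ is inverse to $\pi:\fa\to\wh\fg$.
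\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
Let $J^\pm$ be the ideal of $F^\pm$ generated by $(U1)$--$(U3)$. By Lemma \ref{lem:U}, $J^\pm\subset\ker\pi$. We write the argument for the sign $+$; the other sign is handled identically.

\emph{Step 1: $F^+$ is free on the $X^+_{i,m}$.} This is the usual argument of \cite[Theorem 1.2]{Kac}. Let $V^\pm\subset\wh\fg$ be the span of the $e^\pm_{i,m}$. The relations of $\wt\fg$ say that the brackets $[\wh\fh,\wh\fh]$, $[\wh\fh,V^\pm]$ and $[V^-,V^+]$ are those of $\wh\fg$. On the tensor algebra $T(V^+)$, let $x\in V^+$ act by left multiplication, and let $h\in\wh\fh$ act by the derivation extending $\ad h$. Define the action of $y\in V^-$ recursively by
\[
y\cdot1=0,\qquad y\cdot(xu)=x(y\cdot u)+[y,x]\cdot u .
\]
Only the relation for $[h,y]$ is not immediate. The operator $hy-yh-[h,y]$ kills $1$, and it commutes with every $x\in V^+$ by the Jacobi identity for $h,y,x$ in $\wh\fg$. So it is zero, and $\wt\fg$ acts on $T(V^+)$. The map $u\mapsto u\cdot1$ is a homomorphism from $F^+$ to the free Lie algebra inside $T(V^+)$ that matches the generators. Hence $F^+$ is free.

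\emph{Step 2: $F^+/J^+\to\wh\fg$ is injective in the weights}
\begin{equation}\label{low}
n\al_i\quad(n\ge1),\qquad n\al_i+\al_j\quad(i\ne j,\ 1\le n\le-a_{ij}).
\end{equation}
This is clear for $\al_i$, and for $n\ge2$ the space of weight $n\al_i$ is zero by $(U1)$. The space of weight $n\al_i+\al_j$ is spanned by the elements
\[
[X^+_{i,m_1},\dots,[X^+_{i,m_n},X^+_{j,m}]],
\]
which are symmetric in $m_1,\dots,m_n$ by $(U1)$. Put $p=m_1+\dots+m_n+m$. If $\kappa=1$, then $(U2)$ shows that such an element depends only on $p$. If $\kappa=n=2$, then $(U3)$ shows the same. In both cases its image in $\CL(\fg)$ is $t_1^p\ot(\ad e_i^+)^ne_j^+$, and these images are linearly independent.

In the remaining case, $\kappa=2$ and $n=1$, the relation $(U2)$ says that for fixed $p$ the element is an affine function of $m_1$. These elements therefore span a space of dimension at most $2$. By (G3) their images span a space of dimension $2$, and the spaces for different $p$ are independent.

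\emph{Step 3: $J^+$ is an ideal of $\wt\fg$.} The operator $\ad H_{l,m}$ multiplies $X^+_{\bi}(\bz)$ by $\sum_sa_{li_s}z_s^m$, so it preserves $J^+$. Let $R$ be a coefficient of one of $(U1)$--$(U3)$, of weight $\beta$. The weight $\beta-\al_l$ of $[X^-_{l,m},R]$ has positive height, and it is either outside $Q_+$ or listed in \eqref{low}. In the first case $[X^-_{l,m},R]=0$. In the second it lies in $F^+\cap\ker\pi$, hence in $J^+$ by Step 2. The identity
\[
[X^-_{l,m},[X^+_{i,n},u]]=[[X^-_{l,m},X^+_{i,n}],u]+[X^+_{i,n},[X^-_{l,m},u]]
\]
and induction now give $[X^-_{l,m},J^+]\subset J^+$.

Thus $J^+\oplus J^-$ is an ideal of $\wt\fg$ that contains $(U1)$ for both signs and is contained in $\ker\pi$. By part (a), it equals $\ker\pi$, and $\pi$ is surjective. Taking positive and negative weights gives $\wh\fn_\pm\cong F^\pm/J^\pm$. By Step 1, this is the asserted presentation.
\end{proof}

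\end{document}
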